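# The exact number of orthogonal exponentials for planar self-affine measures with three digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Liu bounded the number of mutually orthogonal exponentials for a planar self-affine measure with three non-collinear integer digits and an integer matrix of determinant prime to 3. We determine this number exactly for every rational expanding matrix and every three non-collinear rational digits, with no condition on the determinant. When finite, it is a power of 3, or 5, or 45. We also treat arbitrary real expanding matrices in any dimension, for integer digit sets whose mask has finitely many zeros on the torus. There we characterize when orthogonal sets have bounded size and when an infinite one exists.

## 1. Introduction

Let $M$ be an expanding real $d\times d$ matrix and let $D\subset\mathbb R^d$ be finite. Let $\mu_{M,D}$ be the equal-weight invariant measure of the maps $x\mapsto M^{-1}(x+u)$, $u\in D$. Call $\Lambda\subset\mathbb R^d$ *orthogonal* if the functions $e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$, are orthogonal in $L^2(\mu_{M,D})$. Let $Z$ be the zero set of the mask $\sum_{u\in D}e^{2\pi i\langle u,\xi\rangle}$. By the product formula for $\widehat\mu_{M,D}$, the set $\Lambda$ is orthogonal if and only if
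$$(\Lambda-\Lambda)\setminus\{0\}\subset\bigcup_{j\ge1}(M^T)^jZ. \tag{1}$$
Let $n^*=n^*(M,D)$ be the supremum of the sizes of orthogonal sets. Note that $n^*=\infty$ does not imply that an infinite orthogonal set exists. We write $v$ for the 3-adic valuation, with $v(0)=\infty$.

### Previous results

Let $D=\{0,d_1,d_2\}\subset\mathbb Z^2$ be non-collinear. After scaling, we may assume $D\not\subset3\mathbb Z^2$. Put $\eta=v(\det(d_1,d_2))$, and let $M$ be an integer matrix with $3\nmid\det M$. Extending Dutkay–Jorgensen [2], Li [3] and Liu–Dong–Li [4], Chen and Liu [1] proved
$$n^*\le 9\ \text{ if } d_1+d_2\notin3\mathbb Z^2,\qquad n^*\le 9^{\eta}\ \text{ if } d_1+d_2\in3\mathbb Z^2 .$$
They also showed that each bound is attained by some $M$. For $\eta=0$, the matrices attaining 9 are identified in [4] and by Liu and Wang [5]. Spectrality for integer $M$ was settled by Liu, Zhang, Wang and Chen [6]. For integer matrices in any dimension, Li [7] and Wang and Tang [8] gave criteria for all orthogonal sets to be finite. The criterion in [8] also covers some masks with infinitely many zeros on the torus.

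For non-integer matrices, criteria for infinite orthogonal sets are known in special families. These include Bernoulli convolutions (Hu–Lau [9]) and planar scalar, diagonal and certain triangular matrices (Deng–Lau [10], Dai–Fu–Yan [11], Chen–Ai [12]). On the line, Lu [13] showed for all integer digit sets that an infinite orthogonal set forces a power of $M$ to be rational.

### New results

For a $2\times2$ matrix $M$ put $\tau=\operatorname{tr}M$ and $\delta=\det M$. When these are rational with $v(\tau)\ge0$ and $v(\delta)=0$, define
$$k=v\big(\tau(\tau^2-\delta)(\tau^2-2\delta)\big)\in\{1,2,\dots,\infty\}.$$
Exactly one of the three factors is divisible by 3. Call $M$ *primitive* if $\tau\not\equiv0$ and $\delta\equiv2\pmod 3$.

The first theorem replaces the Chen–Liu bounds by the exact value for each pair $(M,D)$.

**Theorem A.** *Let $M\in M_2(\mathbb Z)$ be expanding with $3\nmid\delta$, and let $D$ and $\eta$ be as above.*

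*(i) If $d_1+d_2\notin3\mathbb Z^2$, then*
$$n^*=\begin{cases}3&\text{if $M$ is not primitive},\\ 9&\text{if $M$ is primitive, and $\eta=0$ or $k=1$},\\ 5&\text{otherwise.}\end{cases}$$

*(ii) If $d_1+d_2\in3\mathbb Z^2$, put $h=\eta-v(\det(d_1,Md_1))$. Then*
$$n^*=\begin{cases}3&\text{if } h\le0,\\ 9^{\eta}&\text{if $M$ is primitive and } k=1,\\ 45&\text{if $M$ is primitive and } k=\eta-1\ge2,\\ 3^{\,2+\max(0,\,h-k)}&\text{otherwise.}\end{cases}$$

For example, let $M=\begin{pmatrix}0&-5\\1&1\end{pmatrix}$. Then $n^*=5$ for $D=\{0,(1,0),(0,3)\}$, and $n^*=45$ for $D=\{0,(1,0),(2,27)\}$. The bounds of [1] are 9 and 729.

**Corollary 1.** *Fix $D$ and let $M$ vary as in Theorem A. In case (i), the values of $n^*$ are $3$ and $9$, together with $5$ if $\eta\ge1$. In case (ii), they are $3,3^2,\dots,3^{\eta+1}$ and $9^\eta$, together with $45$ if $\eta\ge3$.*

Theorem A is a special case of a result for rational data. Let $D=\{0,d_1,d_2\}\subset\mathbb R^2$ be non-collinear. Use the frequency coordinates $x=\langle 3d_1,\xi\rangle$ and $y=\langle d_1+d_2,\xi\rangle$. The mask vanishes exactly when $(\langle d_1,\xi\rangle,\langle d_2,\xi\rangle)\in\pm(\frac13,\frac23)+\mathbb Z^2$. So in these coordinates
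$$Z=(\mathbb Z\setminus3\mathbb Z)\times\mathbb Z,\qquad\text{with 3-adic closure}\quad \widehat Z=\mathbb Z_3^\times\times\mathbb Z_3 .$$
Let $A=\begin{pmatrix}a&b\\c&a'\end{pmatrix}$ be the matrix of $M^T$ in these coordinates. It is rational whenever $M$ and $D$ are.

**Theorem B.** *Suppose $A$ is rational.*

*(1) If $v(\tau)\ge0$ and $v(\delta)=0$, exactly one of the following holds.*

- ***Type 0:** $v(b)\ge1$ and $v(c)\ge0$. Then $n^*=3$.*
- ***Type I:** $v(c)<\min(0,v(b))$. Put $n=-v(c)$. If $M$ is not primitive, then $n^*=3$. If $M$ is primitive, then $n^*=9$ when $\min(k,n)=1$, and $n^*=5$ otherwise.*
- ***Type II:** $v(b)\le\min(0,v(c))$. Put $n=-v(b)$. If $M$ is primitive and $k=1$, then $n^*=9^{n+1}$. If $M$ is primitive and $k=n\ge2$, then $n^*=45$. Otherwise $n^*=3^{\,2+\max(0,\,n+1-k)}$.*

*(2) In all other cases, let $E^\pm=\{z\in\mathbb Q_3^2: A^jz\to0\text{ as }j\to\pm\infty\}$. Then $n^*=\infty$ if $\widehat Z$ meets $E^+\cup E^-$, and $n^*=3$ if it does not.*

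For general real matrices we do not compute the finite values of $n^*$, but we settle the finiteness question in every dimension.

**Theorem C.** *Let $M$ be any expanding real $d\times d$ matrix, and put $A=M^T$. Let $D\subset\mathbb Z^d$ be finite, with $Z$ finite modulo $\mathbb Z^d$. For an integer $m\ne0$, consider the following conditions.*

- *$(R_m)$: For every $N$ there is $z\in Z$ with $A^mz,A^{2m}z,\dots,A^{Nm}z\in\mathbb Z^d$.*
- *$(S_m)$: There are a subspace $U\subset\mathbb Q^d$ with $A^mU=U$ and a point $z\in Z\cap U$ such that, for every prime $p$, some $w\in(z+\mathbb Z_p^d)\cap(U\otimes\mathbb Q_p)$ satisfies $A^{mt}w\to0$ as $t\to+\infty$.*

*Then:*

*(a) $n^*=\infty$ $\iff$ $(R_m)$ holds for some $m\neq0$ $\iff$ $(S_m)$ holds for some $m\ne0$.*

*(b) An infinite orthogonal set exists $\iff$ $(R_m)$ holds for some $m>0$ $\iff$ $(S_m)$ holds for some $m>0$.*

In $(S_m)$ only primes dividing the denominator of $z$ matter, since $w=0$ works for the others. For $d=1$ the hypothesis on $Z$ always holds, so (b) sharpens Lu's necessary condition to a criterion. For three digits we obtain the following.

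**Corollary 2.** *Let $M$ be any expanding real $2\times2$ matrix and let $D=\{0,d_1,d_2\}\subset\mathbb R^2$ be non-collinear. Use the coordinates $(x,y)$. Then $n^*=\infty$ if and only if, for some $m\ne0$, one of the following holds:*

- *$A^m$ is rational, and $A^{mt}w\to0$ in $\mathbb Q_3^2$ as $t\to+\infty$ for some $w\in\widehat Z$;*
- *$A^mz=\alpha z$ for some $z\in Z$ and some $\alpha\in\mathbb Q$ with $v(\alpha)>0$.*

*An infinite orthogonal set exists if and only if one can take $m>0$.*

## 2. Reduction to a 3-adic problem

In Sections 2–4, $A$ is as in Theorem B. Put $S=\bigcup_{j\in\mathbb Z}A^j\widehat Z$. A *clique* is a finite subset of $\mathbb Q_3^2$ whose nonzero differences all lie in $S$.

**Lemma 1.** *$n^*$ is the supremum of the sizes of cliques.*

*Proof.* By (1), a finite orthogonal set containing $0$ consists of rational points and is a clique.

Conversely, take a clique. Since $S$ is open, we may move its points to nearby rational points. After applying a high power of $A$, each nonzero difference has the form $A^jz$ with $j\ge1$ and $z\in\widehat Z\cap\mathbb Q^2$. Multiply by an integer prime to 3 that clears the denominators of these finitely many $z$. The resulting set satisfies (1). ∎

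The set $\{0,z,2z\}$ is a clique for $z\in\widehat Z$, so always $n^*\ge3$.

**Proof of Theorem B(2).** Suppose $z\in\widehat Z\cap E^\pm$. Choose $m\neq0$ with $A^{mt}z\in3\mathbb Z_3^2$ for all $t\ge1$. Then $A^{ms}z-A^{mt}z\in A^{ms}\widehat Z$ for $s<t$, so there are arbitrarily large cliques.

Now suppose $\widehat Z$ misses $E^+\cup E^-$. Let $\alpha,\beta\in\overline{\mathbb Q}_3$ be the eigenvalues of $A$. They are not both units, so say $v(\alpha)\ne0$. Their valuations are not both positive or both negative, since then $E^+$ or $E^-$ would be $\mathbb Q_3^2$. In particular $v(\alpha)\neq v(\beta)$, so $\alpha,\beta\in\mathbb Q_3$.

The $\alpha$-eigenline lies in $E^+\cup E^-$ and so misses $\widehat Z$. Hence it is spanned by $(s,1)$ with $s\in3\mathbb Z_3$. The form $\varphi=x-sy$ takes unit values on $\widehat Z$ and satisfies $\varphi\circ A=\beta\varphi$. Thus $v(\varphi)=j\,v(\beta)$ on $A^j\widehat Z$. If $v(\beta)=0$, the values of $\varphi$ on a clique differ pairwise by units, so the clique has at most 3 points.

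If $v(\beta)\ne0$, there is likewise a form $\psi$ with $v(\psi)=j\,v(\alpha)$ on $A^j\widehat Z$. Label a pair of clique points by the $j$ for which their difference lies in $A^j\widehat Z$. Apply the ultrametric inequality to $\varphi$ and to $\psi$ on a triangle. Since $v(\alpha)$ and $v(\beta)$ have opposite signs, both the smallest and the largest label occur at least twice. So the three labels agree.

Hence all labels in the clique equal one number $j$. The values of $\beta^{-j}\varphi$ then differ pairwise by units, and again there are at most 3 points. ∎

## 3. The set $S$ when the eigenvalues are units

Assume now that $v(\tau)\ge0$ and $v(\delta)=0$. Comparing $v(b)$ with $v(c)$ shows that the three types are exhaustive and mutually exclusive. The entries $a,a'$ are the roots of $T^2-\tau T+(\delta+bc)$. So either both lie in $\mathbb Z_3$, or
$$2v(a)=2v(a')=v(b)+v(c)<0.$$

In Type 0, $a$ and $a'$ are units and $A\widehat Z=\widehat Z$. The $x$-coordinates of a clique differ pairwise by units, so $n^*=3$.

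In Type I we have $v(a')>v(c)$, and we put $X=3^ny$. In Type II we have $v(a)\ge v(b)$, and we put $X=3^nx$. In both types put $Y=X\circ A$. Then $(X,Y)$ are coordinates in which $A(X,Y)=(Y,\tau Y-\delta X)$, and
$$\widehat Z=\{v(X)\ge n,\ v(Y)=0\}\ \ \text{(Type I)},\qquad \widehat Z=\{v(X)=n,\ v(Y)\ge0\}\ \ \text{(Type II)}. \tag{2}$$

Write $O=\mathbb Z_3^2$ in these coordinates, $v(z)=\min(v(X),v(Y))$, and $\ell_j=X\circ A^j$. Since $AO=O$,
$$v(z)=\min\big(v(\ell_jz),v(\ell_{j+1}z)\big)\quad\text{for all }j\in\mathbb Z. \tag{3}$$

Put $r=2$ if $\tau\equiv0\pmod 3$, put $r=3$ if $\tau\not\equiv0$ and $\delta\equiv1\pmod3$, and put $r=4$ if $M$ is primitive. By Cayley–Hamilton,
$$A^2=\tau A-\delta I,\qquad A^3=(\tau^2-\delta)A-\tau\delta I,\qquad A^4=\tau(\tau^2-2\delta)A-\delta(\tau^2-\delta)I.$$
For $0<j<r$ the coefficient of $A$ in $A^j$ is a unit. Hence $\ell_0,\dots,\ell_{r-1}$ are pairwise independent modulo 3. Also, $A^r$ is a unit multiple of $I+\theta A$ with $v(\theta)=k$. We use the convention $3^\infty\mathbb Z_3=\{0\}$.

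**Lemma 2.** *For $s\in\mathbb Z$, the matrix $A^{rs}$ is a unit multiple of $I+\theta_sA$, where $\{\theta_s:s\in\mathbb Z\}$ is a dense subset of $3^k\mathbb Z_3$.*

*Proof.* This is clear if $k=\infty$. Otherwise expand $(I+\theta A)^s$ by the binomial series. For $i\ge2$ we have $v\binom si\ge v(s)-v(i)$ and $(i-1)k>v(i)$. So
$$(I+\theta A)^s\in I+s\theta A+3s\theta\,\mathbb Z_3[A].$$
This gives the stated form, with $v(\theta_s)=k+v(s)$. Multiplying the expressions for $s$ and $t$ gives
$$\theta_{s+t}-\theta_s=\theta_t\,\frac{1+\tau\theta_s+\delta\theta_s^2}{1-\delta\theta_s\theta_t},$$
which has valuation $k+v(t)$. Hence $\theta_0,\dots,\theta_{3^e-1}$ represent all classes of $3^k\mathbb Z_3/3^{k+e}\mathbb Z_3$, for every $e$. ∎

**Lemma 3.** *Let $i=v(z)$, and let $t$ range over $0,\dots,r-1$.*

*In Type I, $z\in S$ if and only if $i=0$ and $v(\ell_tz)\ge\min(k,n)$ for some $t$.*

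*In Type II, $z\in S$ if and only if $0\le i\le n$ and, for some $t$,*
$$v(\ell_tz)\ge i+k\ \ \text{ when } i\le n-k,\qquad v(\ell_tz)=n\ \ \text{ when } i>n-k.$$
*In particular, in Type II every $z$ with $v(z)=n$ lies in $S$.*

*Proof.* The restrictions on $i$, and the case $i=n$ of Type II, follow from (2) and (3). So let $i<n$, with $i$ in the permitted range.

By (2), $z\in S$ if and only if some $\ell_jz$ has valuation at least $n$ (Type I) or exactly $n$ (Type II). These are open conditions. By Lemma 2, we may therefore replace the numbers $\ell_jz$ by the numbers $\ell_tz+\theta'\ell_{t+1}z$ with $0\le t<r$ and $\theta'\in3^k\mathbb Z_3$.

Only indices $t$ with $v(\ell_tz)>i$ can contribute. For such $t$ we have $v(\ell_{t+1}z)=i$ by (3), so these numbers fill the coset $\ell_tz+3^{i+k}\mathbb Z_3$. The lemma states exactly when this coset contains an element of the required valuation. ∎

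## 4. The largest cliques

The *level* of a clique $\Lambda$ with at least two points is $i=\min v(\lambda-\lambda')$. Its *clusters* are its classes modulo $3^{i+1}O$. The clique lies in one coset of $3^iO$, and this coset modulo $3^{i+1}O$ is an affine plane over $\mathbb F_3$. The clusters form a subset of that plane, which we call the *shadow* of $\Lambda$.

The plane has four directions. Number them $0,\dots,3$ so that direction $t$ is the kernel of $\ell_t$ modulo 3 for $t<r$.

Suppose $i<n$, and put $e=\min(i+k,n)$. By Lemma 3, any two clusters are joined in a direction $t<r$. This $t$ is the only possible index in Lemma 3 for a difference between those two clusters. Hence $\ell_t$ is constant modulo $3^e$ on their union. We obtain three facts, valid for $i<n$.

- **(F1)** If $r<4$, the shadow has at most 3 points. Indeed, each of the three lines of direction 3 contains at most one.
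- **(F2)** If the shadow is collinear, one form $\ell_t$ is constant modulo $3^e$ on $\Lambda$.
- **(F3)** If the shadow is not collinear, each cluster is joined to others in at least two directions. So each cluster lies in a coset of $3^eO$.

The next lemma is the source of the values 5 and 45.

**Lemma 4.** *Let $r=4$ and $k\ge2$.*

*(a) There is a five-point set $Q\subset O$ such that each nonzero difference $z$ has $v(z)=0$ and $v(\ell_tz)\ge k$ for some $t<4$.*

*(b) There is no six-point set such that each nonzero difference $z$ has $v(z)=0$ and $v(\ell_tz)\ge2$ for some $t<4$.*

*Proof.* Take $\xi=\delta\ell_0$ and $\zeta=\ell_2$ as coordinates on $O$. Then
$$\tau\ell_1=\zeta+\xi,\qquad \tau\ell_3=\delta(\zeta-\xi)+(\tau^2-2\delta)\zeta .$$
So, modulo $3^k$ and up to units, the four forms are $\xi$, $\zeta$, $\zeta+\xi$ and $\zeta-\xi$. Their kernels are the directions of a chess queen. The set $Q=\{(0,0),(\pm1,0),(0,\pm1)\}$ proves (a).

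For (b), translate the set into $O$ and work modulo 9. The six points are distinct modulo 3. The three omitted points of $\mathbb F_3^2$ lie on at most 10 of its 12 lines, so three of our points form a line modulo 3.

The coordinate swap and the map $(\xi,\zeta)\mapsto(\xi+\zeta,\xi-\zeta)$ generate a group that permutes the four forms transitively, up to units. So we may assume that these three points are $(\xi_j,0)$, $j=1,2,3$.

Any other point $(\xi,w)$ of the set has $w$ a unit, and $\xi_j-\xi\in\{0,w,-w\}$ for each $j$. Thus
$$\{\xi_1,\xi_2,\xi_3\}=\{\xi-w,\ \xi,\ \xi+w\}\pmod 9 .$$
Since $3w\not\equiv0\pmod9$, $\xi$ is the only element of this set whose triple equals $\xi_1+\xi_2+\xi_3$. So $\xi$ is determined, and $w$ is determined up to sign. There are therefore at most two other points, a contradiction. ∎

**Proof of Theorem B(1), Type I.** Cliques have level 0 and their clusters are single points. If $r<4$, then (F1) gives $n^*=3$. If $r=4$ and $\min(k,n)=1$, then $S=O\setminus3O$ and $n^*=9$. If $r=4$ and $\min(k,n)\ge2$, then Lemma 4 gives $n^*=5$. ∎

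For the rest of this section we are in Type II.

**Lemma 5.** *A clique $\Lambda$ of level $i>n-k$ has at most 9 points.*

*Proof.* The points of a clique are distinct modulo $3^{n+1}O$, which settles the case $i=n$. Let $i<n$, so that $e=n$. By Lemma 3, every nonzero difference $z$ has $v(\ell_sz)=n$ for some $s<r$.

*Collinear shadow.* By (F2), some $\ell_t$ is constant modulo $3^n$, so it takes at most three values modulo $3^{n+1}$. Let $z$ be the difference of two points with the same value. Then $v(\ell_tz)>n$ and $v(\ell_sz)=n$ for some $s\ne t$, so $v(z)=n$. Hence the points with a given value inject into a line of an affine plane over $\mathbb F_3$. This gives $|\Lambda|\le 3\cdot3$.

*Non-collinear shadow.* By (F3), each cluster $C$ lies in a coset of $3^nO$. Reducing modulo $3^{n+1}O$, we regard $C$ as a subset of an affine plane over $\mathbb F_3$. Let $w_t(C)$ be the number of lines of direction $t$ that meet $C$. For each line $L$ of direction $t$ in the plane of the shadow,
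$$\sum_{C\in L}w_t(C)\le3. \tag{4}$$
This is trivial if $L$ contains at most one cluster. Otherwise $t<r$, and $w_t(C)$ counts the values of $\ell_t$ modulo $3^{n+1}$ on $C$. These value sets are pairwise disjoint and lie in one class modulo $3^n$, which proves (4).

By (4), every cluster has $w_t\le2$ in at least two directions, so it lies in a $2\times2$ grid. Put $W(C)=\sum_tw_t(C)$. For subsets of such a grid,
$$W(C)=4,\ 7,\ 9,\ 10\quad\text{when}\quad|C|=1,\ 2,\ 3,\ 4\ \text{ respectively}.$$
Let $q$ be the number of clusters. Summing (4) over the four lines through $C$ gives
$$q-1\le12-W(C). \tag{5}$$

Suppose some cluster has $|C|\ge3$. Then $w_t(C)\ge2$ for all $t$. Every other cluster has $w_t=1$ in the direction joining it to $C$, and $w_t\le2$ in another direction. So it has at most two points. By (5),
$$|\Lambda|\le|C|+2(12-W(C))\le9.$$

Now suppose all clusters have at most two points, and exactly $m$ of them have two. If $m=0$, then $|\Lambda|=q\le9$. If $m\ge1$, then (5) gives $q\le6$, so it suffices to show $m\le3$.

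A two-point cluster has $w_t=1$ for exactly one $t$. Say that it *owns* the line through it in that direction. By (4), a line containing exactly two such clusters is owned by at least one of them, and a line containing three is owned by all three. So a line containing $s$ such clusters has at least $\binom s2$ owners. Summing over lines gives $\binom m2\le m$, hence $m\le3$. ∎

**Proof of Theorem B(1), Type II.** The set $P=3^n\{0,1,2\}^2$ is a clique of size 9. If $k>n$, Lemma 5 applies to every clique, so $n^*=9$. If $r=4$ and $k=1$, then $S=O\setminus3^{n+1}O$ by Lemma 3, so $n^*=9^{n+1}$.

In the remaining cases put $N=n-k\ge0$. By Lemma 3, the set
$$\{(X,Y)=(0,j):0\le j<3^{N+1}\}+P$$
is a clique of size $3^{N+3}$. Let $f(i)$ be the largest size of a clique contained in a coset of $3^iO$. Then $n^*=f(0)$, and $f(N+1)\le9$ by Lemma 5.

If $r<4$, then (F1) gives $f(i)\le3f(i+1)$ for $0\le i\le N$. So $n^*=3^{N+3}$, as claimed.

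Finally let $r=4$ and $k\ge2$. By Lemma 4(b), the shadow of a clique of level $i\le N$ has at most 5 points. Put $g(i)=3^{N+3-i}$.

*Claim.* A clique of level $i\le N$ has at most $g(i)$ points, unless $i=N$ and its shadow is non-collinear. In that case it has at most 45 points.

For $i=N$, each cluster has at most 9 points. This gives the bounds $27=g(N)$ and $45$.

Let $i<N$, and assume the claim for higher levels. Since $45=\frac53g(N)$ and $f(N+1)\le g(N+1)$, we have
$$f(i+2)\le\tfrac53\,g(i+2)=\tfrac5{27}\,g(i).$$
If the shadow is non-collinear, (F3) puts each cluster in a coset of $3^{i+2}O$. So the clique has at most $5f(i+2)<g(i)$ points.

If the shadow is collinear, there are at most three clusters, and by (F2) some $\ell_t$ is constant modulo $3^{i+2}$. So each cluster either lies in a coset of $3^{i+2}O$, or has level $i+1$ and a collinear shadow. In both cases it has at most $g(i+1)=g(i)/3$ points. This proves the claim.

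For $N\ge1$ we have $g(0)\ge81>45$, so $n^*=3^{N+3}$. For $N=0$ we get $n^*\le45$, and $Q+P$ is a clique of size 45 by Lemmas 3 and 4(a). This completes the proof of Theorem B. ∎

## 5. Integer matrices

**Proof of Theorem A.** Put $e_1=3d_1$, $e_2=d_1+d_2$ and $\Phi(u)=\det(u,Mu)$. By the definition of $A$, we have $Me_1=ae_1+be_2$ and $Me_2=ce_1+a'e_2$. Since $v(\det(e_1,e_2))=\eta+1$, it follows that
$$v(b)=v(\Phi(d_1))+1-\eta,\qquad v(c)=v(\Phi(e_2))-1-\eta .$$

Let $u,u'\in\mathbb Z^2$ with $u\notin3\mathbb Z^2$ and $3^s\mid\det(u,u')$. Then $u'$ is a multiple of $u$ modulo $3^s$, so
$$v(\Phi(u'))\ge\min\big(v(\Phi(u)),s\big). \tag{6}$$
If $M$ is primitive, its characteristic polynomial is irreducible modulo 3. In that case $v(\Phi(u))=0$ for all $u\in\mathbb Z^2\setminus3\mathbb Z^2$.

(i) Apply (6) with $u=e_2$, $u'=d_1$ and $s=\eta$. This gives $v(b)\ge\min(v(c)+2,1)$, which excludes Type II. So $n^*=3$ if $M$ is not primitive. If $M$ is primitive, then $v(c)=-\eta-1$, and we are in Type I with $n=\eta+1$.

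(ii) Here $d_1\notin3\mathbb Z^2$ and $\eta\geq 1$. Apply (6) with $u=d_1$, $u'=e_2/3$ and $s=\eta-1$. This gives $v(c)\ge\min(v(b),0)$, which excludes Type I. Since $v(b)=1-h$, we are in Type 0 if $h\le0$, and in Type II with $n=h-1$ otherwise. If $M$ is primitive, then $h=\eta$.

In both cases Theorem B gives the stated formula. ∎

**Proof of Corollary 1.** No other values occur, because $h\le\eta$ and $k\ge1$.

For $j\ge1$, an integer matrix with $\tau=1$ and $\delta=(3^j+1)/2$ is expanding and primitive, with $k=j$. These matrices realize 9 and 5 in case (i), and $9^\eta$ and 45 in case (ii). The matrix $2I$ realizes 3.

In case (ii), a change of basis in $GL_2(\mathbb Z)$ makes $d_1=(\sigma,0)$ with $3\nmid\sigma$. For $0\le j<\eta$, the matrix $\begin{pmatrix}2&0\\3^j&4\end{pmatrix}$ is not primitive and has $k=1$ and $h=\eta-j$. It realizes $3^{\eta-j+1}$. ∎

## 6. Real matrices

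We use the notation of Theorem C. Write $Z=F+\mathbb Z^d$ with $F$ finite, and note that $Z=-Z$ and $Z\cap\mathbb Z^d=\emptyset$.

The proof uses Ramsey's theorem, which has been applied to orthogonal sets before (see [13]). It also uses Lech's device of embedding a finitely generated field in a $p$-adic field, and the following result.

**Schmidt's theorem** [14]. *Let $(u_t)_{t\in\mathbb Z}$ be a complex linear recurrence sequence of order $s$, not identically zero. Suppose that no quotient of two distinct characteristic roots is a root of unity. Then the number of $t$ with $u_t=0$ is bounded in terms of $s$ alone.*

For a subspace $U\subset\mathbb Q^d$, write $\Gamma=U\cap\mathbb Z^d$, $U_p=U\otimes\mathbb Q_p$ and $\Gamma_p=\Gamma\otimes\mathbb Z_p=U_p\cap\mathbb Z_p^d$.

### 6.1. Sufficiency

*$(S_m)$ implies $(R_{em})$ for some $e\ge1$.* Let $B=A^m|_U$. Let $\Sigma$ be the finite set of primes dividing a denominator of $z$ or of $B$, in a basis of $\Gamma$. For $p\in\Sigma$, take $w_p\in z+\Gamma_p$ as in $(S_m)$. Choose $e$ such that $B^{et}w_p\in\Gamma_p$ for all $t\ge1$ and $p\in\Sigma$.

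Given $N$, the Chinese remainder theorem gives $z'\in z+\Gamma\subset Z$ so close to each $w_p$ that $B^{et}z'\in\Gamma_p$ for $1\le t\le N$ and $p\in\Sigma$. For $p\notin\Sigma$ this holds automatically. So $B^{et}z'\in\mathbb Z^d$ for $1\le t\le N$.

*$(R_m)$ gives orthogonal sets.* For each $N$, choose $z_N$ as in $(R_m)$ and put $\lambda_N=A^{mN}z_N$. For $i<l$,
$$\lambda_i-\lambda_l=A^{mi}\big(z_i-A^{m(l-i)}z_l\big)\in A^{mi}Z .$$
If $m>0$, the $\lambda_N$ form an infinite orthogonal set. If $m<0$, any finitely many of them become orthogonal after applying a high power of $A$, so $n^*=\infty$.

### 6.2. Large orthogonal sets force returns to the lattice

**Lemma 6.** *Suppose $n^*=\infty$. For all $m,N\ge1$ there is $z\in Z$ such that $A^{mt}z\in\mathbb Z^d$ for at least $N$ integers $t$. If an infinite orthogonal set exists, these integers can be taken positive.*

*Proof.* Call $\lambda_1,\lambda_2,\dots$ a *chain* with labels $j_1,j_2,\dots\ge1$ if
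$$\lambda_i-\lambda_l\in A^{j_i}Z\quad\text{and}\quad\lambda_l-\lambda_{l'}\in A^{j_i}\mathbb Z^d\qquad\text{whenever } l,l'>i .$$
In a finite chain, the last point carries no label. The point $z=A^{-j_l}(\lambda_l-\lambda_{l+1})\in Z$ satisfies $A^{j_l-j_i}z\in\mathbb Z^d$ for all $i<l$. In particular the labels are distinct.

By the pigeonhole principle modulo $m$, it suffices to find arbitrarily long chains. For the last assertion it suffices to find an infinite chain, since its labels tend to $+\infty$.

*Step 1: embeddings.* Let $\mathbb K$ be the field generated by the entries and eigenvalues of $A$ and the coordinates of the points of $F$. Fix $f\in F$ and a coordinate $\gamma\notin\mathbb Z$ of $f$. We claim there are a prime $p$ and an embedding $\iota$ of $\mathbb K$ into a finite extension $K$ of $\mathbb Q_p$ with $\iota(\gamma)\notin\mathbb Z_p$. First embed $\mathbb Q(\gamma)$ as follows.

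- If $\gamma$ is rational, take $p$ dividing its denominator.
- If $\gamma$ is algebraic and irrational, take a ramified prime of $\mathbb Q(\gamma)$, which exists by Minkowski's theorem.
- If $\gamma$ is transcendental, send it to a transcendental element of $\mathbb Q_p\setminus\mathbb Z_p$.

Then send a transcendence basis of $\mathbb K/\mathbb Q(\gamma)$ to elements of $\mathbb Q_p$ algebraically independent over the image of $\mathbb Q(\gamma)$, and extend algebraically. This proves the claim. It follows that $\iota(f+\mathbb Z^d)$ lies in the compact set $\iota(f)+\mathbb Z_p^d$, which does not contain $0$.

*Step 2: an ultrametric.* Let $\pi_\alpha$ be the projections of $\mathbb K^d$ onto the generalized eigenspaces of $A$. On such a space $A=\alpha(I+J)$ with $J$ nilpotent. The maps $(I+J)^j=\sum_i\binom jiJ^i$, $j\in\mathbb Z$, are $p$-adically bounded.

Consider the finitely many pairs
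$$\nu(x)=\|\iota(\pi_\alpha x)\|,\qquad\rho=|\iota(\alpha)|,$$
indexed by $f$ and $\alpha$, where $\|\cdot\|$ is the maximum norm on $K^d$. By Step 1, there is $C>1$ such that every $z\in Z$ satisfies, for at least one pair,
$$C^{-1}\rho^j\le\nu(A^jz)\le C\rho^j\qquad\text{for all }j\in\mathbb Z. \tag{7}$$

Take an orthogonal set containing $0$; it lies in $\mathbb K^d$. Give each pair of its points a label $j\ge1$ such that their difference lies in $A^jZ$. Colour it by a pair $(\nu,\rho)$ for which (7) holds. By Ramsey's theorem, there are arbitrarily large monochromatic orthogonal sets $\Lambda$, and an infinite one if an infinite orthogonal set exists.

On such a set, $\nu(\lambda-\lambda')$ is an ultrametric, and $\Lambda$ embeds isometrically in the locally compact space $K^d$. If $\rho=1$, all distances lie in $[C^{-1},C]$, which bounds $|\Lambda|$. So we may assume $\rho\ne1$. By (7), there is a constant $L$ such that any given distance is compatible with at most $L$ labels.

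*Step 3: $\Lambda$ is bounded in this metric.* Suppose not. Then $\rho>1$, because labels are positive. Fix $L|F|+1$ points of $\Lambda$. A sufficiently distant $\lambda\in\Lambda$ is equidistant from all of them. So two of them, $\lambda'$ and $\lambda''$, have the same label $j$ with $\lambda$ and satisfy
$$A^{-j}(\lambda-\lambda')\equiv A^{-j}(\lambda-\lambda'')\pmod{\mathbb Z^d}.$$
As $\lambda$ recedes, $j\to+\infty$. Hence some fixed pair $\lambda'\neq\lambda''$ has $A^{-j}(\lambda'-\lambda'')\in\mathbb Z^d$ for arbitrarily large $j$. This is impossible, since $A$ is expanding.

*Step 4: the chain.* The valuation of $K$ is discrete, so the diameter of $\Lambda$ is attained by two points. Every point of $\Lambda$ is at this maximal distance from at least one of the two. So one of them, $\lambda_1$, is at this distance from at least half of the points.

Among those points $\lambda$, a proportion at least $1/(L|F|)$ share a label $j_1$ with $\lambda_1$ and a class of $A^{-j_1}(\lambda_1-\lambda)$ modulo $\mathbb Z^d$. Repeat the construction inside this subset. This gives a chain whose length tends to infinity with $|\Lambda|$. If $\Lambda$ is infinite, keep an infinite subset at each stage to obtain an infinite chain. ∎

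### 6.3. Necessity

Assume $n^*=\infty$. We prove $(S_m)$ for some $m\ne0$, with $m>0$ if an infinite orthogonal set exists.

*The subspace $U$.* The space $R=\sum_{j\in\mathbb Z}A^j\mathbb Q^d$ is a finitely generated module over the principal ideal domain $\mathbb Q[s,s^{-1}]$, with $s$ acting as $A$. So its torsion submodule $T$ is finite-dimensional over $\mathbb Q$. Choose $m_0\ge1$ such that no quotient of two distinct eigenvalues of the $\mathbb Q$-linear map $A^{m_0}|_T$ is a root of unity. Put
$$U=\{u\in T: A^{m_0t}u\in\mathbb Q^d\text{ for all }t\in\mathbb Z\}.$$
Then $U\subset\mathbb Q^d$ and $A^{m_0}U=U$.

There is a number $N_0$ such that, for every $z\in\mathbb R^d$,
$$A^{m_0t}z\in\mathbb Q^d\ \text{ for at least $N_0$ values of }t\quad\Longrightarrow\quad z\in U. \tag{8}$$
Indeed, $d+1$ such values give a rational linear dependence among the vectors $A^{m_0t}z$, so $z\in T$. Let $\phi$ be any $\mathbb Q$-linear functional on $T$ that vanishes on $T\cap\mathbb Q^d$. The sequence $\phi(A^{m_0t}z)$ satisfies a recurrence of order at most $\dim T$ whose roots are eigenvalues of $A^{m_0}|_T$. It has at least $N_0$ zeros. For $N_0$ large in terms of $\dim T$, Schmidt's theorem shows that it vanishes identically. This proves (8).

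*The exponent $m$.* Let $q$ be a common denominator of the points of $Z\cap\mathbb Q^d$. For $p\mid q$, let $\pi^0$ be the spectral projection of $U_p$ belonging to the eigenvalues of $A^{m_0}$ that are $p$-adic units. On its image, the positive and negative powers of $A^{m_0}$ are bounded. So they preserve a lattice $L_p$ containing $\pi^0(q^{-1}\Gamma_p)$.

We have $p^eL_p\subset\Gamma_p$ for some $e$, and $A^{m_0}$ acts with finite order on $L_p/p^eL_p$. Hence there is a positive multiple $m$ of $m_0$ such that $B=A^m$ satisfies
$$(B^t-I)\,\pi^0(q^{-1}\Gamma_p)\subset\Gamma_p\qquad(t\in\mathbb Z,\ p\mid q). \tag{9}$$

By Lemma 6, after replacing $m$ by $-m$ if necessary, for every $N$ there is $z\in Z$ with $B^tz\in\mathbb Z^d$ for $2N$ positive integers $t$. No replacement is needed if an infinite orthogonal set exists. For large $N$, (8) gives $z\in U$, so $z\in q^{-1}\Gamma$. We can also choose $t,t'$ with
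$$t\ge N,\qquad t'-t\ge N,\qquad B^tz,\ B^{t'}z\in\Gamma .$$

*The vector $w$.* For $p\mid q$, write $z=z^++z^0+z^-$ in $U_p$. The three components belong to the eigenvalues of $B$ of positive, zero and negative $p$-adic valuation. The vectors $z^+$ and $B^{t'}z^-$ are projections of elements of $q^{-1}\Gamma_p$, so they lie in a bounded set independent of $N$. Hence, for large $N$, the three vectors
$$B^tz^+,\qquad B^tz^-=B^{t-t'}(B^{t'}z^-),\qquad z^-=B^{-t'}(B^{t'}z^-)$$
lie in $\Gamma_p$ for every $p\mid q$.

Since $B^tz\in\Gamma_p$, we get $B^tz^0\in\Gamma_p$. Then $z^0\in\Gamma_p$ by (9). So $w=z^+$ lies in $z+\Gamma_p$, and $B^jw\to0$ as $j\to+\infty$. For $p\nmid q$ take $w=0$. This is $(S_m)$, and Theorem C is proved. ∎

**Proof of Corollary 2.** A linear change of variables makes $D=\{0,(1,0),(0,1)\}$, so Theorem C applies. In the coordinates $(x,y)$, the period lattice is $3\mathbb Z\times\mathbb Z$, and only $p=3$ matters in $(S_m)$. The cosets $z+(3\mathbb Z_3\times\mathbb Z_3)$, $z\in Z$, have union $\widehat Z$. So $(S_m)$ with $\dim U=2$ is the first alternative, and $(S_m)$ with $\dim U=1$ is the second. ∎
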